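\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\newtheorem{fact}[tm]{Fact}
\newtheorem{clm}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[tm]{Definition}
\newtheorem{rem}[tm]{Remark}

\newcommand{\Fop}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Hh}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathcal C}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\R}{\mathcal R}
\newcommand{\Yy}{\mathcal Y}
\newcommand{\Ww}{\mathcal W}
\newcommand{\Tt}{\mathcal T}
\newcommand{\Uu}{\mathcal U}
\newcommand{\Vv}{\mathcal V}
\newcommand{\Sc}{\mathfrak S}
\newcommand{\pow}{\mathscr P}
\newcommand{\om}{\omega}
\newcommand{\OR}{\mathrm{Ord}}
\newcommand{\Hull}{\mathrm{Hull}}
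\newcommand{\cHull}{\mathrm{cHull}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\rg}{\mathrm{rg}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\rSigma}{\mathrm r\Sigma}
\newcommand{\bSigma}{\mathbf{r\Sigma}}
\newcommand{\ins}{\trianglelefteq}
\newcommand{\pins}{\triangleleft}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{\mathord{\upharpoonright}}

\begin{document}
\title{The fine structure of normally iterable operator mice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Fop$ be an operator which almost condenses finely. Schlutzenberg and Trang proved that the standard parameter of an $\Fop$-premouse is solid and universal, and that its core is an $\Fop$-premouse, assuming iterability for transfinite stacks of normal trees. We prove the same from iterability for single normal trees, and weaken the hypothesis of their condensation theorem in the same way. This extends to operator mice a theorem of Schlutzenberg on pure extender mice. The proof compares a counterexample with itself, allowing one side to pass to its solid core.
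\end{abstract}

\tableofcontents

\section{Introduction}

Core model induction arguments depend on mice whose successor levels are supplied by an operator $\Fop$, in place of rudimentary closure. These mice come from background constructions. Such a construction can continue past a given stage only if that stage is solid and universal, and has a core which is again built by $\Fop$. Schlutzenberg and Trang \cite{ST} set up the general theory of $\Fop$-premice, and proved these facts in \cite[Theorem 3.45]{ST}. They assume $\Fop$-$(k,\om_1,\om_1+1)^*$-optimal iterability, that is, a strategy for transfinite stacks of normal trees.

Stacks enter their proof through the weak Dodd-Jensen lemma of Neeman and Steel \cite{wDJ}. One cannot expect to obtain that lemma more cheaply: for pure extender mice, a normal strategy with the weak Dodd-Jensen property already yields iterability for stacks \cite[Theorem 1.2]{stacks}. Whether normal iterability alone yields it appears to be open. Nonetheless, Schlutzenberg proved condensation, solidity and universality for pure extender mice from normal iterability, in \cite{inherit} and \cite{fsfni}. Those papers do not treat operator mice, and for these \cite{ST} is the best result known to us.

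In Theorem \ref{thm:main} we prove the following, for the operators considered in \cite[Theorem 3.45]{ST}.
\begin{enumerate}
\item Every $k$-sound, $\Fop$-$(k,\om_1+1)$-iterable $\Fop$-premouse is $(k+1)$-solid and $(k+1)$-universal, and its $(k+1)$st core is a $(k+1)$-solid $\Fop$-premouse.
\item Every $\om$-sound, $\Fop$-$(\om,\om_1+1)$-iterable $\Fop$-premouse is ${<\om}$-condensing.
\end{enumerate}
These are parts 1 and 2 of their theorem, with no hypothesis on stacks. Superstrong extenders are allowed. The result applies, for example, to all mouse operators, by \cite[Proposition 3.28]{ST}. When $\Fop$ is rudimentary closure, the first statement is essentially the solidity theorem of \cite{fsfni}. Almost all of our work goes into the first statement. The second is a short reduction to the argument of \cite{ST}. We do not consider parts 3 and 4 of their theorem, on pseudo-premice and bicephali.

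Let us describe the proof. We first find a counterexample $\M$ whose \emph{solid core} is not a counterexample, and show that iteration preserves this situation. We then compare $\M$ with itself. At certain stages, one side replaces its current model by the solid core of that model. It does so unless the other side can already define the theory of the solid core. A comparison ending above such a replacement would show that the other side could define the theory after all. A comparison ending with two non-dropping iterates of $\M$ would show that a replacement had been missed. So we never need to compare two iteration maps pointwise.

Several of the ideas are due to others. Avoiding Dodd-Jensen by moving a pair of models along the tree is the method of Schlutzenberg's bicephali and cephalanxes \cite{inherit,fsfni}. It is related to Schindler's generalized bicephali \cite{almostlinear}, to work of Woodin (see the discussion in \cite{inherit}), and to Steel's moving phalanxes \cite{Steelbook,SteelTrang}. The invariants $z,\zeta$, and their preservation for pure extender mice, are from \cite{extmax,fsfni} and go back to calculations in \cite{FSIT}. We include proofs for operator mice. Anomalous models come from \cite{decon}. For condensation we pass to a small hull on which the classical argument works, as is done for Dodd-solidity and the initial segment condition in \cite{fsfni}. The solidity proof of \cite{fsfni} invokes the condensation theorem of \cite{inherit}, which is not available for operator mice. Our proof needs neither that theorem, nor Dodd-soundness, nor the finite generation theorem of \cite{fsfni}.

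In \S\ref{sec:core} we study the solid core. In \S\ref{sec:trees} we introduce trees which may pass to solid cores. The comparison, and the main theorem, are in \S\ref{sec:solidity}.

\subsection{Conventions and Notation}

We work in $\mathsf{ZF}$ and use the definitions of \cite{ST}, with the numbering of its 2026 revision. Fix an operator $\Fop$ above some $b\in\HC$, over a background $\mathscr B$, which almost condenses finely. As is tacit in \cite{ST} whenever fine condensation is applied to a hull $\Ww$, we take $\Ww^-$ to be in the domain of $\Fop$ once it is known to be an $\Fop$-premouse. This is automatic for total operators.

In any one argument, all operator-premice (opms) have the same base $A$, and all embeddings fix $A\cup\{A\}$ pointwise. Put $D_\alpha=A^{<\om}\times\alpha^{<\om}$. A \emph{cardinal} of $\M$ is an $A$-cardinal of $\M$, or $\om$. An ordinal $\alpha\geq\om$ is \emph{covered} in $\M$ iff $\M$ has a cardinal in $(\alpha,\OR(\M^-)]$. Recall that $\M^-=\M$ for limit $\M$. Fine structure for type 3 opms refers to the squash. For type 3 $\M$, the opm $\M^\uparrow$ is $\Ult_0(\M|\theta^{+\M},F^\M)$, where $\theta=\crit(F^\M)$. For other $\M$, it is $\M$. We write $\bSigma_n$ for $\rSigma_n$ with parameters.

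Fix $k<\om$. For $k$-sound $\M$, we abbreviate $\Hull_{k+1}^\M(A\cup X\cup\{\vec p_k^{\,\M}\})$ by $\Hull^\M(X)$, and likewise for $\cHull^\M(X)$ and $\Th^\M(X)$. For finite $y$ and $\alpha\geq\om$, we name $y$ and $\vec p_k$ by constants and regard $\Th^\M(\alpha\cup y)$ as a subset of $D_\alpha$. Write $\rho(\M)=\rho_{k+1}^\M$ and $p(\M)=p_{k+1}^\M$. Call $\M$ \textbf{tidy} iff it is $(k+1)$-solid and $(k+1)$-universal. Call it \textbf{iterable} iff it is $\Fop$-$(k,\om_1+1)$-iterable. Recall that a $k$-sound opm is \emph{$k$-relevant} iff it is a limit or $\rho_{k+1}^\M<\rho_\om^{\M^-}$.

\begin{fact}\label{fact}
The following are from \cite{ST}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{f:card} \textup{(2.15, 2.16.)} If $\alpha$ is covered in $\M$ and $\lambda$ is the next cardinal, then $\M|\lambda\vDash\mathsf{ZF}^-$ and $\pow(D_\alpha)\cap\M\sub\M|\lambda$.
\item\label{f:hull} \textup{(2.37, 2.38, 2.43.)} Let $\M$ be a $k$-sound opm with $\om<\rho_k^\M$, and $\Ww=\cHull^\M(\alpha\cup y)$. Provided its unsquash is wellfounded, $\Ww$ is a $k$-sound Q-opm, and an opm if $k>0$. The uncollapse is nearly $k$-good, and is $k$-good if $\Ww\notin\M$.
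\item\label{f:succ} \textup{(2.41, 2.45.)} A successor opm $\M$ is $\rho_\om^{\M^-}$-sound, and $\rho_1^\M\leq\rho_\om^{\M^-}$. A $k$-sound opm which is not $k$-relevant is $(k+1)$-sound.
\item\label{f:ult} \textup{(2.46, 2.49.)} Let $\M$ be a $d$-relevant opm. Let $E$ be weakly amenable to $\M$, with $\crit(E)<\rho_d^\M$, and $\crit(E)<\rho_\om^{\M^-}$ if $\M$ is a successor. If $\Ult_d(\M,E)$ is wellfounded, it is a $d$-relevant opm and the ultrapower map is $d$-good. The same holds for wellfounded iterations of such ultrapowers.
\item\label{f:close} \textup{(2.46, with \cite[Lemma 4.5]{FSIT}.)} If $E$ is also close to $\M$, the ultrapower has the same $\bSigma_{d+1}$ subsets of $D_{\crit(E)}$ as $\M$. Suppose $\M$ is $(d+1)$-solid and $(d+1)$-universal, and $j:\M\to\Pp$ is a non-trivial iteration by close extenders with critical points ${\geq\rho_{d+1}^\M}$. Then $\Pp$ is $(d+1)$-solid and $(d+1)$-universal, is not $(d+1)$-sound, and $\rho_{d+1}^\Pp=\rho_{d+1}^\M$. If $\M$ is $(d+1)$-sound, then it is the core of $\Pp$ and $j$ is the core map.
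\item\label{f:cond} \textup{(3.10, 3.25, 3.26, 3.31.)} Let $\N$ and $\N^\uparrow$ be $\Fop$-premice, and $\varphi:\Ww\to\N$ a weak $0$-embedding above $b$. Then the proper segments of $\Ww$ are $\Fop$-premice. So is $\Ww$, if it is a limit or $\varphi$ is elementary. Suppose $\Ww,\N$ are successors.
\begin{enumerate}[label=--]
\item If $\Ww$ is a $d$-relevant opm, and $\varphi$ is $d$-good or an $\Fop$-rooted $d$-factor, then $\Ww=\Fop(\Ww^-)$.
\item If $\varphi$ is $0$-good and $\rho_1^\Ww\leq\OR(\Ww^-)$, then $\Ww$ has a universal hull $\K$ with $\K\in\Fop(\Ww^-)$ or $\K=\Fop(\Ww^-)$. The latter holds if $\Ww$ is $0$-relevant.
\end{enumerate}
\item\label{f:copy} \textup{(3.34.)} Let $d\leq\om$. If a $d$-relevant $\Fop$-premouse has a near $d$-embedding, above $b$, into an $\Fop$-$(d,\om_1+1)$-iterable $\Fop$-premouse, then it is $\Fop$-$(d,\om_1+1)$-iterable.
\end{enumerate}
\end{fact}

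In \ref{f:cond}, $\K$ is a \emph{universal hull} of $\Ww$ iff there is a $0$-good map $\K\to\Ww$ above $\K^-=\Ww^-$, and every $\bSigma_1^\Ww$ subset of $\Ww^-$ is $\bSigma_1^\K$.

By \ref{f:card}, if $\alpha$ is covered and $\Th^\M(\alpha\cup y)\in\M$, then $\cHull^\M(\alpha\cup y)\in\M$. We call this \emph{decoding}.

Each true $\rSigma_{k+1}$ statement is verified at a least \emph{stage}. For $k=0$ the stages are the levels of the stratification \cite[2.26]{ST}. For $k>0$, stage $\gamma<\rho_k$ is the $\rSigma_k$ theory of $A\cup\gamma\cup\{\vec p_k\}$. Comparison of the stages of two true statements is again $\rSigma_{k+1}$, in the same parameters. If $t=\Th^\M(\alpha\cup y)$ and $\alpha<\rho_k^\M$, then the part $t_\gamma$ of $t$ verified by stage $\gamma$ is in $\M$. For a $k$-embedding $j:\M\to\N$ we have
\begin{equation}\label{eq:stages}
\Th^\N(j(\alpha)\cup j(y))=\textstyle\bigcup_\gamma j(t_\gamma).
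\end{equation}

\section{The solid core}\label{sec:core}

\subsection{Solid cores of $\Fop$-premice}

\begin{dfn}
An opm $\M$ is \textbf{projecting} iff it is $k$-relevant and $\rho(\M)<\rho_k^\M$.

Consider pairs $(y,\eta)$, where $\eta\geq\om$ and $y$ is a finite set of ordinals ${\geq\eta}$. Associate to $(y,\eta)$ the decreasing enumeration of $y$ followed by $\eta$. Let $<^*$ order these sequences lexicographically, with proper initial segments coming first. This is a wellorder.

For projecting $\M$, let $(z(\M),\zeta(\M))$ be the $<^*$-least $(z,\zeta)$ such that $\Th^\M(\zeta\cup z)\notin\M$, and call this theory $t(\M)$. The \textbf{solid core} of $\M$ is $\Sc(\M)=\cHull^\M(\zeta\cup z)$, as in \cite[3.20]{ST}.
\end{dfn}

The ordinal $\zeta$ is a limit, since $(z\cup\{\alpha\},\alpha)<^*(z,\alpha+1)$. The minimality of $(z,\zeta)$ says exactly that $\M$ contains the theories
\begin{equation}\label{eq:small}
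\Th^\M(z_i\cup z\rest i)\ \text{ for }i<\lh(z),\qquad\Th^\M(\alpha\cup z)\ \text{ for }\om\leq\alpha<\zeta.
\end{equation}
Let $\pi:\Sc(\M)\to\M$ be the uncollapse. We have $t(\M)\notin\Sc(\M)$, since otherwise $t(\M)=\pi(t(\M))\cap D_\zeta\in\M$. Also $\Sc(\M)\notin\M$, so $\pi$ is $k$-good. And $\Sc(\M)||\zeta=\M||\zeta$, by \cite[2.10]{ST}.

\begin{lem}\label{lem:basic}
Let $\M$ be projecting, with invariants $\rho,p,z,\zeta$. Then:
\begin{enumerate}
\item\label{b1} $\rho\leq\zeta<\rho_k^\M$, and if $\M$ is a successor then $\zeta<\rho_\om^{\M^-}$.
\item\label{b2} $\cHull^\M(z_i\cup z\rest i)\in\M$ for each $i<\lh(z)$.
\item\label{b3} $\M$ is $(k+1)$-solid iff $\zeta=\rho$. In this case $z=p$, and $\Sc(\M)$ is the $(k+1)$st core.
\item\label{b4} If $\M=\Hull^\M(\zeta\cup z)$ then $\M$ is $(k+1)$-sound. Otherwise $\zeta$ is covered in $\M$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $(z,\zeta)\leq^*(p,\rho)$ and $p\sub\rho_k^\M$, which gives $\rho\leq\zeta<\rho_k^\M$ and $z\sub\rho_k^\M$.

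Suppose $\M$ is a successor and let $\rho^-=\rho_\om^{\M^-}$. By projectum amenability $\rho^-$ is a cardinal of $\M$, so all infinite ordinals below it are covered. If $k>0$ then $\rho_k^\M\leq\rho^-$. If $k=0$ then $p\setminus\rho^-$ is solid by Fact \ref{fact}\ref{f:succ}, and $\rho<\rho^-$. Hence $z\setminus\rho^-=p\setminus\rho^-$ and $\zeta<\rho^-$. This gives part \ref{b1}. Part \ref{b2} follows for successors, by decoding when $z_i<\rho^-$ and by solidity when $z_i\geq\rho^-$.

Now let $\M$ be a limit, and $X=\Hull^\M(z_i\cup z\rest i)$. Then $z_i\notin X$, as otherwise $t(\M)$ could be computed from the theory of $X$. If $z_i$ is covered, we decode. If not, then $X\cap\OR=z_i$, since otherwise the uncollapse would send its critical point $z_i$ to a larger cardinal. So $X$ is transitive and is the universe of a proper segment of $\M$. By amenability, the restriction of $\M$ to $X$ is in $\M$.

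Part \ref{b3}: If $\M$ is solid, then $(p,\rho)$ satisfies (\ref{eq:small}), so it is $(z,\zeta)$. Conversely, if $\zeta=\rho$ then $z=p$ by the minimality of both, and part \ref{b2} gives solidity.

Part \ref{b4}: Suppose $\M=\Hull^\M(\zeta\cup z)$. If $\rho<\zeta$, then $p\in\Hull^\M(\alpha\cup z)$ for some $\alpha\in[\rho,\zeta)$, so $\Th^\M(\rho\cup p)\in\M$, which is false. So $\zeta=\rho$ and $\M$ is $(k+1)$-sound. Suppose instead that the hull is not $\M$. We may assume $\M$ is a limit. The uncollapse is cofinal in $\rho_k^\M$ and is not surjective. So it has a critical point, which it sends to a cardinal above $\zeta$.
\end{proof}

\begin{lem}\label{lem:up}
Let $j:\M\to\N$ be a $k$-embedding and $\om\leq\alpha<\rho_k^\M$. If $\cHull^\M(\alpha\cup y)\in\M$, then $\Th^\N(j(\alpha)\cup j(y))\in\N$.
\end{lem}
\begin{proof}
Let $u=\Th^\M(\alpha\cup y)$, prewellordered by stages. There is an order preserving map from $u$ to the ordinals which is definable over the collapsed hull, and hence is in $\M$. So the image of the prewellorder under $j$ is truly wellfounded. By (\ref{eq:stages}), the theory in question is an initial segment of $j(u)$ in this order. It is therefore either $j(u)$ or the set of predecessors of some element.
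\end{proof}

A hull of a successor opm need not be an opm. The solid core, however, behaves well.

\begin{lem}\label{lem:core_is_pm}
Let $\M$ be projecting, with $\M$ and $\M^\uparrow$ both $\Fop$-premice, and let $\Ww=\Sc(\M)$. If $k=0$ and $\M$ is a successor, assume that either $\M$ is iterable or $\zeta(\M)<\rho_\om^{\Ww^-}$. Then $\Ww$ is a projecting $\Fop$-premouse.
\end{lem}
\begin{proof}
Write $z,\zeta,t$ for the invariants of $\M$, and $\pi:\Ww\to\M$ for the uncollapse. As $\pi$ is $k$-good and $t\notin\Ww$, we have $\rho(\Ww)\leq\zeta<\rho_k^\Ww$. If $\M$ is a limit, Fact \ref{fact}\ref{f:cond} finishes the proof. If $\M$ is a successor and $k>0$, then $\Ww$ is an opm with $\rho_k^\Ww\leq\rho_\om^{\Ww^-}$, and the same fact applies.

So let $k=0$ and $\M$ be a successor. Then $\pi(\Ww^-)=\M^-$, and $\Ww^-$ is an $\Fop$-premouse. By Lemma \ref{lem:basic}, $\zeta\leq\rho_\om^{\Ww^-}$.

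Suppose equality holds, so that $\M$ is iterable. Apply the ${<\om}$-condensation of $\M^-$ to $\pi\rest\Ww^-$. It makes $\Ww^-$ a proper segment either of $\M^-$, or of the ultrapower of $\M|\zeta$ by its active extender. That ultrapower is an $\Fop$-premouse by iterability, and it is in $\M$. So $\Fop(\Ww^-)\in\M$. But $t$ is definable over a universal hull of $\Ww$ which is equal to, or an element of, $\Fop(\Ww^-)$. So $t\in\M$, a contradiction.

Thus $\Ww$ is $0$-relevant, and $\K=\Fop(\Ww^-)$ is a universal hull of $\Ww$, via some $\sigma:\K\to\Ww$. We show that $\sigma$ is surjective. For a successor opm $\N$, put $o^\N=\OR(\N^-)+1$ and $q^\N=p_1^\N\setminus o^\N$. By Fact \ref{fact}\ref{f:succ}, $q^\N$ is solid and $\N=\Hull^\N(o^\N\cup q^\N)$. Let $q=\pi(\sigma(q^\K))$. By Lemma \ref{lem:up}, $\Th^\M(q_i\cup q\rest i)\in\M$ for each $i<\lh(q)$.

If $q>q^\M$, it follows that $\Th^\M(o^\M\cup q^\M)\in\M$, which is impossible by diagonalization. If $q<q^\M$, then $\Th^\M(o^\M\cup q)\in\M$ by the solidity of $q^\M$. Since $t$ is $\bSigma_1^\K$, this gives $t\in\M$, again impossible. So $q=q^\M$. We saw in Lemma \ref{lem:basic} that $z\sub q^\M\cup o^\M$. Hence $\rg(\sigma)$ includes $\zeta\cup\pi^{-1}(z)$, and $\Ww=\K$.
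\end{proof}

\begin{dfn}
A projecting $\Fop$-premouse $\M$ is \textbf{bad} iff $\M^\uparrow$ is an $\Fop$-premouse, $\M$ is not tidy, and $\Sc(\M)$ is a tidy projecting $\Fop$-premouse.
\end{dfn}

\begin{lem}\label{lem:bad_exists}
If some countable, iterable, projecting $\Fop$-premouse is not tidy, then some countable iterable $\Fop$-premouse is bad.
\end{lem}
\begin{proof}
Let $\Hh_0$ be given, and put $\Hh_{n+1}=\Sc(\Hh_n)$. By Lemma \ref{lem:core_is_pm} and Fact \ref{fact}\ref{f:copy}, each $\Hh_n$ is an iterable projecting $\Fop$-premouse. It suffices to see that one of them is tidy.

Suppose not. Let $\pi:\Hh_{n+1}\to\Hh_n$ be the uncollapse, and let $(z,\zeta)$ and $(z',\zeta')$ be the invariants of $\Hh_n$ and $\Hh_{n+1}$. As $t(\Hh_n)\notin\Hh_{n+1}$, we have $(z',\zeta')\leq^*(\pi^{-1}(z),\zeta)$. Equality would make $\Hh_{n+1}$ $(k+1)$-sound, by Lemma \ref{lem:basic}. So the inequality is strict. Since $\pi\rest\zeta$ is the identity, $(\pi(z'),\pi(\zeta'))<^*(z,\zeta)$. Mapping all these pairs into $\Hh_0$, we get an infinite $<^*$-descending sequence.
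\end{proof}

\begin{lem}\label{lem:rho=zeta}
If $\M$ is bad, then $\rho(\Sc(\M))=\zeta(\M)$.
\end{lem}
\begin{proof}
Let $\Hh=\Sc(\M)$, $\zeta=\zeta(\M)$, $z=z(\M)$, and let $\bar z$ be the collapse of $z$. We know that $\rho=\rho(\Hh)\leq\zeta$. Suppose $\rho<\zeta$, and fix $\alpha\in(\rho,\zeta)$ with $p(\Hh)\in\Hull^\Hh(\alpha\cup\bar z)$.

By (\ref{eq:small}), $\Th^\Hh(\rho\cup p(\Hh))$ is in $\M$. It is not in $\Hh$, and $\Hh||\zeta=\M||\zeta$. So $\M$ has no cardinal in $(\rho,\zeta]$, and $\Hh$ has none in $(\rho,\zeta)$. Hence each non-zero $\xi<\zeta$ is the length of a prewellorder of $D_\rho$ whose norm is in $\Hh$. By universality, this prewellorder is the trace on $D_\rho$ of an element of $\Hull^\Hh(\rho\cup p(\Hh))$. So $\xi\in\Hull^\Hh(\alpha\cup\bar z)$. Therefore $\Hh=\cHull^\M(\alpha\cup z)$. As $\zeta$ is covered, decoding gives $\Hh\in\M$, a contradiction.
\end{proof}

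\begin{dfn}
Let $\M$ be bad and $\zeta=\zeta(\M)$. Let $\kappa(\M)$ be the largest cardinal of $\M$ which is ${\leq\zeta}$. If $\kappa(\M)<\zeta$, let $\R(\M)$ be the least $\R\pins\M$ with $\zeta\leq\OR(\R)$ and $\rho_\om^\R=\kappa(\M)$.
\end{dfn}

By Lemma \ref{lem:rho=zeta}, $\zeta$ is a cardinal of $\Sc(\M)$, so the cardinals of $\M||\zeta$ are cardinals of $\M$. If $\kappa=\kappa(\M)<\zeta$, then $\zeta$ is the next cardinal after $\kappa$ in $\Sc(\M)$. In this case $\R(\M)$ has height $\zeta$ iff $\M|\zeta$ is active.

\subsection{Preservation under iteration}

In this subsection an \emph{iteration} $j:\M\to\N$ is a wellfounded iteration of degree $k$ ultrapowers as in Fact \ref{fact}\ref{f:ult}, with increasing critical points. We do not assume that the extenders are close. The following observation will be used twice.

\begin{lem}\label{lem:approx}
Let $\eta$ be a limit ordinal, $X\sub D_\eta$ and $f:I\to\pow(D_\eta)$. Suppose that for each $\alpha<\eta$, some $f(v)$ agrees with $X$ on $D_\alpha$. Put $v\preceq w$ iff $f(w)$ agrees with $X$ on every $D_\alpha$, $\alpha<\eta$, on which $f(v)$ does. Then for $x\in D_\eta$,
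\[ x\in X\iff\exists v\ \forall w\succeq v\ \ x\in f(w).\]
\end{lem}
\begin{proof}
Fix $\alpha<\eta$ with $x\in D_\alpha$. The set of $w$ such that $f(w)$ agrees with $X$ on $D_\alpha$ is a non-empty final segment of the linear preorder $\preceq$.
\end{proof}

\begin{lem}\label{lem:down}
Let $j:\M\to\N$ be an iteration, and let $\eta<\rho_k^\M$ be a covered limit ordinal. Suppose that $\Th^\M(\eta\cup y)\notin\M$, but $\Th^\M(\alpha\cup y)\in\M$ for all $\alpha\in[\om,\eta)$. Then the same holds of $\sup j``\eta$ and $j(y)$ in $\N$.
\end{lem}
\begin{proof}
Let $\eta'=\sup j``\eta$, $t=\Th^\M(\eta\cup y)$ and $t'=\Th^\N(\eta'\cup j(y))$. The shorter theories are in $\N$, by decoding and Lemma \ref{lem:up}. We show $t'\notin\N$ by induction on the length of the iteration. At a limit, a preimage of $t'$ in an earlier model would have the corresponding theory of that model as its restriction.

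So let $\N=\Ult_k(\M,E)$ and $\theta=\crit(E)$, and suppose $t'\in\N$. If $\eta\leq\theta$, then $t=t'\in\M$ by weak amenability. So $\theta<\eta$.

We first show the following. Let $\langle B_\xi\rangle_{\xi<\theta}$ be subsets of $D_\eta$ with $B_\xi\cap D_\alpha\in\M$ for all $\alpha<\eta$, and put $B'_\xi=\bigcup_{\alpha<\eta}j(B_\xi\cap D_\alpha)$. Then
\begin{equation}\label{eq:pull}
\langle B'_\xi\rangle_{\xi<\theta}\in\N\ \implies\ \langle B_\xi\rangle_{\xi<\theta}\in\M.
\end{equation}
Since $\eta<\rho_k^\M$, there are $a$ and $\langle f_\xi\rangle_{\xi<\theta}\in\M$, with $f_\xi:[\theta]^{|a|}\to\pow(D_\eta)$, such that $B'_\xi=[a,f_\xi]$. By \L o\'s's theorem, Lemma \ref{lem:approx} applies to $B_\xi$ and $f_\xi$. Let $\preceq_\xi$ be the resulting preorder. If $\alpha<\eta$ is least such that $f_\xi(v)$ and $B_\xi$ differ on $D_\alpha$, then $j(\alpha)$ is least such that $j(f_\xi(v))$ and $B'_\xi$ differ on $D_{j(\alpha)}$. If there is no such $\alpha$, the latter two sets agree on $D_{\eta'}$. So $\langle\preceq_\xi\rangle_{\xi<\theta}$ can be computed in $\N$. It is coded by a subset of $\theta$, so it is in $\M$. Lemma \ref{lem:approx} now gives (\ref{eq:pull}).

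If $j(t\cap D_\alpha)=t'\cap D_{j(\alpha)}$ for all $\alpha<\eta$, we apply (\ref{eq:pull}) with $B_\xi=t$ and get $t\in\M$. Otherwise, by (\ref{eq:stages}), for some $\alpha<\eta$ there is an element of $j(t\cap D_\alpha)\setminus t'$. Reindexing a function which represents it, we get $g:\theta\to t\cap D_\alpha$ in $\M$ whose range is not included in any $t_\gamma$. Let $B_\xi=t_\gamma$, where $\gamma$ is the stage of $g(\xi)$. Then $B'_\xi$ consists of the elements of $t'$ whose stage is at most that of $j(g)(\xi)$. So $\langle B'_\xi\rangle_{\xi<\theta}\in\N$, and (\ref{eq:pull}) gives $t=\bigcup_\xi B_\xi\in\M$. Either way we have a contradiction.
\end{proof}

\begin{lem}\label{lem:pres}
Let $\M$ be bad, and let $j:\M\to\N$ be an iteration such that $\N$ and $\N^\uparrow$ are $\Fop$-premice. Then:
\begin{enumerate}
\item\label{p1} $z(\N)=j(z(\M))$ and $\zeta(\N)=\sup j``\zeta(\M)$.
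\item\label{p2} $\N$ is bad.
\item\label{p3} $\kappa(\M)=\zeta(\M)$ iff $\kappa(\N)=\zeta(\N)$. If these fail, then $\kappa(\N)=j(\kappa(\M))$.
\item\label{p4} $\M|\zeta(\M)$ is active iff $\N|\zeta(\N)$ is active. In this case $j(\zeta(\M))=\zeta(\N)$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $z,\zeta,\rho$ for the invariants of $\M$, and $\zeta'=\sup j``\zeta$. Note that $\zeta$ is covered. Lemma \ref{lem:down}, applied to $\rho$ and $p(\M)$, gives $\rho(\N)\leq\sup j``\rho$, so $\N$ is projecting. Part \ref{p1} follows from (\ref{eq:small}) and Lemmas \ref{lem:basic}(\ref{b2}), \ref{lem:up} and \ref{lem:down}.

Part \ref{p2}: Let $\Hh=\Sc(\M)$ and $\Hh'=\Sc(\N)$. If $\zeta=\om$, then $\Hh'=\Hh$ and $\M,\N$ have the same subsets of $D_\om$, and the claim is clear. So assume $\zeta>\om$.

By part \ref{p1}, $j$ induces a $k$-embedding $\bar\jmath:\Hh\to\Hh'$ which commutes with the uncollapse maps and agrees with $j$ on $\zeta$. In the successor case, $\zeta'\leq\bar\jmath(\zeta)<\rho_\om^{(\Hh')^-}$. So $\Hh'$ is a projecting $\Fop$-premouse, by Lemma \ref{lem:core_is_pm}.

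Every element of $\Hh'$ is the value of a Skolem term at an element of $D_{\zeta'}$ and a point in $\rg(\bar\jmath)$. Cut off the term at a sufficiently high stage, and use that $\zeta<\rho_k^\Hh$. This shows:
\begin{itemize}
\item[$(*)$] Each $X\sub D_{\zeta'}$ in $\Hh'$ has the form $\bar\jmath(f)(v)$, where $\beta<\zeta$, $v\in D_{j(\beta)}$, and $f:D_\beta\to\pow(D_\zeta)$ is in $\Hh$.
\end{itemize}

We show that $\Hh'$ is tidy. We have $\rho(\Hh)=\zeta$, by Lemma \ref{lem:rho=zeta}. Let $q=\bar\jmath(p(\Hh))$. By decoding in $\Hh$ and Lemma \ref{lem:up}, $\rho(\Hh')\geq\zeta'$, and $\Th^{\Hh'}(q_i\cup q\rest i)\in\Hh'$ for each $i<\lh(q)$. The function $f$ in $(*)$ is coded by a subset of $D_\zeta$. By the universality of $\Hh$, this code is the trace of an element of $\Hull^\Hh(\zeta\cup p(\Hh))$. So every subset of $D_{\zeta'}$ in $\Hh'$ is the trace of an element of $\Hull^{\Hh'}(\zeta'\cup q)$. By diagonalization, $\Th^{\Hh'}(\zeta'\cup q)\notin\Hh'$. Hence $z(\Hh')=q$ and $\zeta(\Hh')=\rho(\Hh')=\zeta'$. So $\Hh'$ is solid by Lemma \ref{lem:basic}, and we have just seen that it is universal.

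We show that $\N$ is not tidy. If $\M$ is not solid, then $\rho(\N)\leq j(\rho)<\zeta'$, so $\N$ is not solid. So suppose $\M$ and $\N$ are both solid. Then $\Hh,\Hh'$ are their cores, and there is $X\sub D_\zeta$ in $\M\setminus\Hh$. It suffices to see that $X'=j(X)\cap D_{\zeta'}$ is not in $\Hh'$. Otherwise, write $X'=\bar\jmath(f)(v)$ as in $(*)$. The code of $f$ is in $\M$, being the trace of its image under the uncollapse. By commutativity, $j(f)(v)\cap D_{\zeta'}=X'$. By elementarity, Lemma \ref{lem:approx} applies to $X$ and $f$. The preorder $\preceq$ on $D_\beta$ is in $\M$, and $\beta<\zeta=\rho$. So $\preceq$ is in $\M||\zeta\sub\Hh$. Lemma \ref{lem:approx} gives $X\in\Hh$, a contradiction.

Part \ref{p3}: If $\zeta$ is a limit cardinal, then so is $\zeta'$. If it is the next cardinal after some ordinal, then $j$ is continuous at $\zeta$. If it is not a cardinal, then $j(\kappa(\M))<\zeta'\leq j(\zeta)$.

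Part \ref{p4}: One ultrapower is discontinuous at the current value of $\zeta$ only if the cofinality of that value is the critical point, which is inaccessible. After such a step, the cofinality of the current value of $\zeta$ remains equal to that critical point, as the later critical points are larger. On the other hand, if the level at $\zeta$ of a bad model is active with critical point $\theta$, then $\zeta$ has cofinality $\theta^+$ in that model. So if either of the two levels is active, there is no discontinuity, and $j(\zeta)=\zeta'$.
\end{proof}

\section{Iteration trees with core steps}\label{sec:trees}

Throughout this section, $\M$ is countable and bad, and $\Sigma$ is an $\Fop$-$(k,\om_1+1)$-strategy for $\M$.

\subsection{The trees}

\begin{dfn}\label{dfn:tree}
A \textbf{tree with core steps} $\Tt$ on $\M$ is formed like a $k$-maximal tree, with the changes below. Write $M_\alpha$ for its models and $i_{\alpha\beta}$ for its embeddings. When an extender $E_\alpha$ is used, write $\lh_\alpha=\lh(E_\alpha)$ and $\nu_\alpha=\nu(E_\alpha)$.

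A node $\alpha$ is \textbf{principal} iff $[0,\alpha]^\Tt$ contains no core step and no drop in model or degree. By Lemma \ref{lem:lift} below, $M_\alpha$ is then bad. We write $\zeta_\alpha,\kappa_\alpha,t_\alpha,\R_\alpha$ for its invariants.

Suppose $\alpha$ is principal and $\lh_\beta\leq\zeta_\alpha$ for all $\beta<\alpha$. Instead of using an extender, we may take a \textbf{core step} at $\alpha$. We then put $M_{\alpha+1}=\Sc(M_\alpha)$, at degree $k$, and $\lh_\alpha=\nu_\alpha=\zeta_\alpha$. The node $\alpha+1$ is a tree successor of $\alpha$, with no associated embedding. All later extenders must have length ${>\zeta_\alpha}$.

As usual, an extender $E_\eta$ with critical point $\theta$ is applied at the least $\beta$ such that $\theta<\nu_\beta$, to the largest possible segment $M^*_{\eta+1}\ins M_\beta$, at the largest possible degree. If $\beta$ is a core step, there are two possibilities. Either $\theta<\kappa_\beta$ and $M^*_{\eta+1}=M_\beta$, or $\theta=\kappa_\beta<\zeta_\beta$ and $M^*_{\eta+1}=\R_\beta$.

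In the second case, $\R_\beta$ might be type 3 of height $\zeta_\beta$, so that $\theta$ is the height of its squash. We then form the $\Sigma_0$ ultrapower of the unsquashed structure $\R_\beta$. We continue with such ultrapowers along the branch, until it next drops in model. The nodes so produced are \textbf{anomalous}.

A node is \textbf{cored} iff its branch contains a core step, with no drop in model or degree after it. Nodes which are not principal, cored or anomalous are \textbf{dropped}.
\end{dfn}

By Lemma \ref{lem:rho=zeta}, core steps respect the usual agreement between models. That is, for $\beta<\alpha$ we have $M_\beta||\lh_\beta=M_\alpha||\lh_\beta$, the ordinal $\lh_\beta$ is a cardinal of $M_\alpha$ or its height, and the $\nu_\beta$ are non-decreasing. Each branch has at most one core step. An ordinary $k$-maximal tree is a tree with core steps in which none is taken.

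\begin{rem}\label{rem:anomalous}
Let $\alpha$ be anomalous, with branch embedding $j:\R_\beta\to M_\alpha$. Let $F$ be the active extender of $\R_\beta$, let $\theta=\crit(F)$, and let $\delta=j(\kappa_\beta)$. Apply the extenders of this branch to $\Ult_0(\R_\beta|\theta^+,F)$, and write $j$ also for the resulting map. This shows that the top predicate of $M_\alpha$ codes an extender $G$, with support $\delta$, such that $i_G=j\circ i_F$. It also shows that $G$ coheres with $M_\alpha$, and that $\OR(M_\alpha)$ is the successor of $\delta$ in the ultrapower by $G$.

We call $G$ \textbf{improper}. It may be used in $\Tt$, where we treat it as type 3 with $\nu(G)=\delta$. Now $F=G\rest\kappa_\beta$ is a proper initial segment of $G$. It is not in $M_\alpha$, since it collapses $\zeta_\beta$. So $M_\alpha$ fails the initial segment condition, and is not an opm.
\end{rem}

\begin{lem}\label{lem:lift}
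There is a strategy, defined from $\Sigma$, for trees with core steps on $\M$ of length ${\leq\om_1+1}$, which produces wellfounded models. At countable nodes, its non-anomalous models are $\Fop$-premice, relevant at their degree. The proper segments of its anomalous models are $\Fop$-premice, and its principal models are bad.
\end{lem}
\begin{proof}
We lift $\Tt$ to a $k$-maximal tree $\Vv$ on $\M$ via $\Sigma$. The recursion is the copying construction of \cite[Lemma 3.34]{ST}, in the form used for phalanxes in the proof of \cite[Theorem 3.45]{ST}. It produces nodes $\iota(\alpha)$, segments $N_\alpha\ins M^\Vv_{\iota(\alpha)}$, and maps $\sigma_\alpha:M_\alpha\to N_\alpha$, with the usual agreement and commutativity. We maintain the following.
\begin{enumerate}[label=--]
\item If $\alpha$ is principal or cored, then $[0,\iota(\alpha)]^\Vv$ does not drop, $N_\alpha=M^\Vv_{\iota(\alpha)}$, and $\sigma_\alpha$ is a $k$-embedding.
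\item If $\alpha$ is not anomalous, then $\sigma_\alpha$ is an $\Fop$-rooted $\deg^\Tt_\alpha$-factor.
\item If $\alpha$ is anomalous, then $N_\alpha$ is type 3, and $\sigma_\alpha$ is $\Sigma_0$-elementary between the unsquashed structures.
\end{enumerate}

At a core step $\alpha$, let $\pi:\Sc(M_\alpha)\to M_\alpha$ be the uncollapse. Put $\iota(\alpha+1)=\iota(\alpha)$, $N_{\alpha+1}=N_\alpha$ and $\sigma_{\alpha+1}=\sigma_\alpha\circ\pi$. This is a $k$-embedding, and it agrees with $\sigma_\alpha$ on $M_\alpha||\zeta_\alpha$. So the required agreement holds. The nodes $\alpha,\alpha+1$ are now lifted to one model of $\Vv$, just as the models of the phalanx in \cite{ST} are lifted to $\M$.

At an extender step $\eta$, with tree predecessor $\beta$, we copy $E_\eta$ by $\sigma_\eta$. An improper extender is copied to the active extender of $N_\eta$. We define $\sigma_{\eta+1}$ by the Shift Lemma, except in two cases. The first is that $\beta$ is a core step and $M^*_{\eta+1}=\R_\beta$. The second is that $\beta$ is anomalous and there is no drop in model. In the second case, $\crit(E_\eta)$ is below the largest cardinal of $M_\beta$, whose image is a cardinal of $M^\Vv_{\iota(\beta)}$. In both cases, then, the copied extender is total on $M^\Vv_{\iota(\beta)}$. Let $i$ be the corresponding ultrapower map of $\Vv$. We put $N_{\eta+1}=i(\sigma_\beta(\R_\beta))$ or $N_{\eta+1}=i(N_\beta)$ respectively, and
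\[\sigma_{\eta+1}([a,f])=i(\sigma_\beta(f))(\sigma_\eta(a)),\]
where definable functions are moved by moving their parameters. This is the prescription of \cite{decon} and \cite{ST} for the critical point $\kappa_\beta$.

Two adjustments from \cite{ST} are made without change. First, if $\sigma_\eta$ is $\nu$-high and $E_\eta$ is indexed strictly between the squash and the height of $M_\eta$, then $\Vv$ uses the active extender of $N_\eta$ before the copy of $E_\eta$. Second, if a superstrong $E_\eta$ is applied to $\R_\beta$, then $N_{\eta+1}$ lies below the index of its copy. That copy is omitted from $\Vv$ when the next extender is chosen. Both adjustments concern only consecutive extender steps, and are unaffected by the number of earlier core steps. At limits we take the branch corresponding to the one chosen by $\Sigma$.

It remains to check the hypotheses on the maps. For principal $\alpha$, we have $\sigma_\alpha\circ i_{0\alpha}=i^\Vv_{0\iota(\alpha)}$. For $\alpha$ cored above a core step $\beta$, we have $\sigma_\alpha\circ i_{\beta+1,\alpha}=i^\Vv_{\iota(\beta)\iota(\alpha)}\circ\sigma_{\beta+1}$. So in these cases the weak $k$-embedding $\sigma_\alpha$ is cofinal in $\rho_k$, and hence is a $k$-embedding. It is rooted at $\M$ or $M_{\beta+1}$ respectively. A dropped node is rooted at the model to which its branch last dropped, as in \cite[3.34]{ST}. In particular, if that model is $\R_\beta$ and the degree has not dropped since, the composition of $\sigma_\alpha$ with the branch embedding is a near embedding of that degree.

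Relevance holds as in \cite[2.49]{ST}. For the additional drops, note that if $\R_\beta$ is a successor then $\rho_\om^{\R_\beta^-}>\kappa_\beta$ by minimality. Now Fact \ref{fact}\ref{f:cond} gives the assertions about $\Fop$-premice. It applies also to $M_\alpha^\uparrow$, since $\Vv$ can be extended by the active extender of $N_\alpha$. Finally, principal models are bad by Lemma \ref{lem:pres}.
\end{proof}

From now on, trees with core steps are formed by this strategy.

\subsection{Closeness}

\begin{lem}\label{lem:target}
Let $\alpha$ be principal, and let $\theta$ be an ordinal in $\rg(i_{0\alpha})$. Let $\gamma$ be least such that $\gamma=\alpha$ or $\theta<\nu_\gamma$. Then $\gamma\leq^\Tt\alpha$, and if $\gamma<\alpha$ then $\theta<\crit(i_{\gamma\alpha})$.

Consequently, an improper extender always produces a principal node.
\end{lem}
\begin{proof}
If no extender on $[0,\alpha]^\Tt$ has $\nu>\theta$, then $\gamma=\alpha$. Otherwise let $E_\delta$ be the first which does, and let $\gamma'$ be the node to which it is applied. Later critical points on the branch are ${\geq\nu_\delta}$, so $\theta$ is in the range of the ultrapower map by $E_\delta$. That range omits $[\crit(E_\delta),\nu_\delta)$. So $\theta<\crit(E_\delta)<\nu_{\gamma'}$. The extenders on $[0,\gamma']^\Tt$ have $\nu\leq\theta$, and their indices are cofinal in $\gamma'$. Hence $\gamma=\gamma'$.

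Now let $G$ be improper, arising from a core step $\alpha$. Its critical point $\theta$ is that of the active extender of $M_\alpha|\zeta_\alpha$. So $\theta<\kappa_\alpha$, and $\theta\in\rg(i_{0\alpha})$ by Lemma \ref{lem:pres}(\ref{p4}). Thus $G$ is applied at the node $\gamma$ above. It measures $\pow(\theta)\cap M_\alpha=\pow(\theta)\cap M_\gamma$, and $\theta<\rho_k^{M_\gamma}$.
\end{proof}

\begin{lem}\label{lem:close}
If $E_\eta$ is an extender and $\eta+1$ is cored or dropped, then $E_\eta$ is close to $M^*_{\eta+1}$.
\end{lem}
\begin{proof}
We follow the induction of \cite[Lemma 6.1.5]{FSIT}. Let $E=E_\eta$, which is not improper by Lemma \ref{lem:target}. Let $\theta=\crit(E)$, let $\tau$ be the successor of $\theta$ in $M_\eta|\lh_\eta$, and let $\beta$ be the tree predecessor of $\eta+1$. We may assume $\beta<\eta$. We must see that each measure $E_a$, regarded as a subset of $\tau$, is $\bSigma_1$ over $M^*_{\eta+1}$.

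\emph{Case 1.} $E_a\in M_\gamma$ for some $\gamma\in(\beta,\eta]$.

By agreement, $E_a\in M_{\beta+1}$. Suppose first that $\beta$ is an extender step. If $\tau<\lh_\beta$, then $E_a\in M_\beta||\lh_\beta$. If $\tau=\lh_\beta$, then $M^*_{\eta+1}=M_\beta|\lh_\beta$, and $E_a$ is $\bSigma_1$ over it, being a subset of $\tau$ in the ultrapower by its active extender.

Now suppose $\beta$ is a core step. As $\eta+1$ is not principal, $\theta=\kappa_\beta$, $\tau=\zeta_\beta$ and $M^*_{\eta+1}=\R_\beta$. Let $\pi:M_{\beta+1}\to M_\beta$ be the uncollapse, so $\crit(\pi)=\tau$. Choose $\Yy\pins M_{\beta+1}$ with $E_a\in\Yy$ and $\rho_\om^\Yy=\tau$. Apply the ${<\om}$-condensation of $\pi(\Yy)$ to $\pi\rest\Yy$. If $M_\beta|\tau$ is passive, we get $\Yy\pins M_\beta$, and hence $\Yy\pins\R_\beta$. Otherwise $\R_\beta=M_\beta|\tau$, and $\Yy$ is a segment of its ultrapower by its active extender. Since $\eta+1$ is not anomalous, $\R_\beta$ is not type 3. So again $E_a$ is $\bSigma_1$ over $\R_\beta$.

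\emph{Case 2.} Otherwise.

Then $E$ is the active extender of $M_\eta$, which is type 1 or 2, and $\rho_1^{M_\eta}\leq\tau$. The node $\eta$ is not principal, as otherwise Lemma \ref{lem:target} would make $\eta+1$ principal.

Let $\xi$ be the last node of $[0,\eta]^\Tt$ which is $0$, or results from a core step or a drop in model. Consider the extenders $E_\delta$ with $\delta\geq\beta$ and $\xi\leq^\Tt\delta+1\leq^\Tt\eta$. Each has critical point ${>\theta}$, hence ${>\tau}$. For otherwise the critical point of the active extender would be moved to an ordinal ${\geq\nu_\delta>\theta}$.

All these extenders are applied at degree $0$. Otherwise, consider the last model they produce which has positive degree. It has $\rho_1>\tau$. The subsequent nodes are dropped, so their extenders are close by induction, and $\rho_1^{M_\eta}>\tau$, which is false. As $\eta$ is not principal, it follows that none of these extenders produces a principal node. So they are all close, by induction.

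Let $\Q$ be the model to which the first of them is applied, or $\Q=M_\eta$ if there are none. By Fact \ref{fact}\ref{f:close}, $E_a$ is $\bSigma_1^\Q$. Also $E_a\notin\Q$. By the choice of $\xi$, one of the following holds.
\begin{enumerate}[label=--]
\item $\Q\ins M_\beta$. Since $E$ measures $\pow(\theta)\cap\Q$, we have $\Q\ins M^*_{\eta+1}$, and we are done.
\item $\Q\pins M_\gamma$ for some $\gamma\in(\beta,\eta]$. Then $E_a\in M_\gamma$, contrary to the case hypothesis.
\item $\Q=\Sc(M_\alpha)$ for a core step $\alpha\geq\beta$.
\end{enumerate}
In the last situation, $\theta<\zeta_\alpha$. So $\theta$ is also the critical point of the active extender of $M_\alpha$, and lies in $\rg(i_{0\alpha})$. Since $\eta+1$ is not principal, Lemma \ref{lem:target} gives $\beta=\alpha$, $\theta=\kappa_\alpha$ and $\tau=\zeta_\alpha$. Now $\rho_1^\Q\leq\tau<\rho_k^\Q$, so $k=0$. The uncollapse $\Q\to M_\alpha$ is therefore a cofinal map between type 1 or 2 structures. Such a map is cofinal in the successor of the critical point, by the amenable coding of the active extender. But its range meets $\theta^{+M_\alpha}$ in $\zeta_\alpha<\theta^{+M_\alpha}$, a contradiction.
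\end{proof}

\begin{rem}\label{rem:kinds}
Fact \ref{fact}\ref{f:close} now describes the non-principal models.

If $\alpha$ is cored above the core step $\beta$, then $M_\alpha$ is tidy, $\rho(M_\alpha)=\zeta_\beta$, and $t_\beta$ is $\bSigma_{k+1}$ over $M_\alpha$.

If $\alpha$ is dropped, of degree $d$, then $M_\alpha$ is $d$-sound but not $(d+1)$-sound. Its $(d+1)$st core is the model to which the branch last dropped, and the core map is the branch embedding. If such a model is $k$-sound, then $d\geq k$ and it is tidy.

So neither cored nor dropped models are bad.
\end{rem}

\section{Solidity and condensation}\label{sec:solidity}

Recall that a $k$-sound $\Fop$-premouse is $\Fop$-$(k+1)$-fine iff it is $(k+1)$-universal and its $(k+1)$st core is a $(k+1)$-solid $\Fop$-premouse \cite[3.37]{ST}.

\begin{tm}\label{thm:main}
Let $\Fop$ be an operator above $b\in\HC$, over $\mathscr B$, which almost condenses finely. Then:
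\begin{enumerate}
\item\label{m1} For $k<\om$, every $k$-sound, $\Fop$-$(k,\om_1+1)$-iterable $\Fop$-premouse is $(k+1)$-solid and $\Fop$-$(k+1)$-fine.
\item\label{m2} Every $\om$-sound, $\Fop$-$(\om,\om_1+1)$-iterable $\Fop$-premouse is ${<\om}$-condensing.
\end{enumerate}
\end{tm}

\begin{proof}[Proof of part \ref{m1}]
A $k$-sound opm which is not projecting is $(k+1)$-sound. So it suffices to prove that every iterable projecting $\Fop$-premouse is tidy. For then its core is its solid core. This is an iterable projecting $\Fop$-premouse, by Lemma \ref{lem:core_is_pm} and Fact \ref{fact}\ref{f:copy}, and so is solid in turn.

Suppose there is a counterexample. Tidiness is first order, and $\mathscr B\vDash\mathsf{DC}$. So by Fact \ref{fact}\ref{f:cond} and \ref{f:copy}, there is a countable counterexample. By Lemma \ref{lem:bad_exists}, fix a countable bad $\M$ with an $\Fop$-$(k,\om_1+1)$-strategy $\Sigma$.

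We compare $\M$ with itself. We build a tree $\Tt$ with core steps, using Lemma \ref{lem:lift}, and a $k$-maximal tree $\Uu$ via $\Sigma$. Unadorned notation refers to $\Tt$. At a given stage, let $\alpha$ be the last node of $\Tt$, and $\N$ the last model of $\Uu$.

Call the stage \emph{eligible} iff $\alpha$ is principal, all steps taken so far in either tree have length ${\leq\zeta_\alpha}$, and $M_\alpha||\zeta_\alpha=\N||\zeta_\alpha$. At an eligible stage, let $\N^+$ be the model that $\Uu$ would reach by using the extender indexed at $\zeta_\alpha$ for as long as there is one. This takes at most two steps \cite[2.48]{ST}, and $\N^+=\N$ if $\N|\zeta_\alpha$ is passive. Say that $\N'\ins\N^+$ \emph{captures} $t_\alpha$ iff
\begin{enumerate}[label=--]
\item $\zeta_\alpha$ is a cardinal of $\N'$ or its height,
\item $t_\alpha$ is definable from parameters over $\N'$, and
\item either $\N'\pins\N^+$, or the node of $\N^+$ is not principal.
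\end{enumerate}

A core step is \emph{due} iff the stage is eligible and no $\N'$ captures $t_\alpha$. If a core step is due, $\Tt$ takes it and $\Uu$ waits. Otherwise we iterate away the least disagreement between $M_\alpha$ and $\N$. As in \cite[2.48]{ST}, when a type 3 extender disagrees with a type 2 extender, only the former is used. By Lemma \ref{lem:lift}, all disagreements are due to extenders. We stop when no core step is due and one model is a segment of the other.

The lengths of the steps are non-decreasing through the stages. As in \cite[2.48]{ST}, no extender is used in both trees. The initial segment condition then gives the usual consequence: apart from improper extenders, no extender used in $\Tt$ is compatible with one used in $\Uu$. Indeed, the shorter one would belong to the model from which the longer is taken, where it would collapse its own length, contrary to agreement.

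\begin{clm}\label{c:incomp}
There are no branch embeddings $j^\Tt$ of $\Tt$ and $j^\Uu$ of $\Uu$ which have the same critical point $\theta$, have the same subsets of $\theta$ in their domains, and agree on those subsets.
\end{clm}
\begin{proof}
Otherwise the first extenders $G$ and $E'$ of the two embeddings are compatible, so $G$ is improper. Adopt the notation $\beta,F,j,\delta$ of Remark \ref{rem:anomalous}, and put $\kappa=\kappa_\beta=\nu(F)$. Then $E'$ is compatible with $F$.

If $\nu(E')<\kappa$, then $E'\in\R_\beta$, so $\lh(E')<\zeta_\beta$ and $E'$ was used before the core step. But then $\lh(E')$ is a cardinal of $\R_\beta$, which is impossible. If $\nu(E')>\kappa$, then $F$ belongs to the model from which $E'$ is taken, and collapses $\zeta_\beta$ there. This contradicts agreement. So $E'=F$.

Write $j^\Uu=j'\circ i_F$, where $j'$ is the identity on $\kappa$. Each $Y\sub\kappa$ in the ultrapower by $F$ has the form $i_F(f)(a)$, with $a\in[\kappa]^{<\om}$ and $f:[\theta]^{|a|}\to\pow(\theta)$. So
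\[ j'(Y)\cap\delta=j^\Uu(f)(a)\cap\delta=j^\Tt(f)(a)\cap\delta=i_G(f)(a)\cap\delta=j(Y).\]
Taking $Y=\kappa$, we see that $\crit(j')=\kappa$. So the first extenders of $j'$ and $j$ are compatible. The first extender of $j$ is not improper, by Lemma \ref{lem:target}. This is a contradiction.
\end{proof}

The construction takes place in $L[x,\Sigma]$, where $x$ is a real coding $\M$. Suppose it lasted for $\om_1^{L[x,\Sigma]}$ stages. Then both trees would have cofinal branches of that length in $L[x,\Sigma]$, and the usual reflection argument there would contradict Claim \ref{c:incomp}. So it stops at a countable stage, with last models $\Pp$ in $\Tt$ and $\Q$ in $\Uu$.

The model $\Q$ is bad or dropped, so it is not sound. Hence $\Pp\ins\Q$. In particular, $\Pp$ is not anomalous.

\begin{clm}\label{c:drop}
$\Pp$ is not dropped.
\end{clm}
\begin{proof}
Otherwise $\Pp$ is unsound, so $\Pp=\Q$. By Remark \ref{rem:kinds}, $\Q$ is not bad, so it is dropped too. The two final degrees are then equal, as are the cores and core maps. This contradicts Claim \ref{c:incomp}.
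\end{proof}

\begin{clm}\label{c:cored}
$\Pp$ is not cored.
\end{clm}
\begin{proof}
Suppose $\Pp$ is cored above the core step $\alpha$, and put $\zeta=\zeta_\alpha$ and $t=t_\alpha$. Let $\N^+$ be as at the stage of that core step. Since $M_{\alpha+1}|\zeta$ is passive, $\Uu$ does go on to reach $\N^+$, say as $M^\Uu_\beta$. The extenders of $\Uu$ before $\beta$ have length ${\leq\zeta}$. Those from $\beta$ on have length ${>\zeta}$, and are taken from levels in which $\zeta$ is a cardinal, so they have $\nu\geq\zeta$.

We have $t\notin M^\Uu_\gamma$ for $\gamma>\beta$. For otherwise $t\in\N^+|\lh(E^\Uu_\beta)$, and a proper segment of that level captures $t$. Also, for $\gamma>\beta$ of degree $d$, we have
\begin{equation}\label{eq:deg}
\rho_d^{M^\Uu_\gamma}>\zeta,
\end{equation}
since an extender with $\nu\geq\zeta$ is applied at degree $d$ on the last part of the branch to $\gamma$.

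By Remark \ref{rem:kinds}, $\Pp$ is tidy, $\rho(\Pp)=\zeta$, and $t$ is $\bSigma_{k+1}^\Pp$. So if $\Pp=\Q$, then $\Q$ is dropped. If the last node of $\Uu$ is $\beta$, it follows that $\Pp$ captures $t$, a contradiction. So the last node is beyond $\beta$. Then $t\notin\Q$, so $\Pp=\Q$.

Let $d$ be the final degree of $\Uu$. Then $d\geq k$ as $\Q$ is $k$-sound, and $d\leq k$ by (\ref{eq:deg}). Let $\C\ins M^\Uu_\gamma$ be the model to which the main branch last drops. Then $\rho(\C)=\zeta$, and $t$ is $\bSigma_{k+1}^\C$ by Fact \ref{fact}\ref{f:close}. The extender applied to $\C$ has critical point ${\geq\zeta}$, so $\gamma\geq\beta$.

If $\gamma=\beta$, then $\C$ captures $t$. (Being $(k+1)$-sound, $\C$ is not a principal model.) So $\gamma>\beta$. If $\C\pins M^\Uu_\gamma$, then $t\in M^\Uu_\gamma$, which is false. So $\C=M^\Uu_\gamma$, and $\gamma$ has degree ${>k}$. But then $\rho(\C)>\zeta$ by (\ref{eq:deg}), a contradiction.
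\end{proof}

So $\Pp$ is principal. It is bad, hence unsound, so $\Pp=\Q$. By Remark \ref{rem:kinds}, $\Q$ is principal too.

Let $\alpha$ be the least node on the main branch of $\Tt$ such that either $\alpha$ is last or $\crit(i_{\alpha\infty})\geq\kappa_\alpha$. Put $\zeta=\zeta_\alpha$, $\kappa=\kappa_\alpha$ and $t=t_\alpha$. Each extender on $[0,\alpha]^\Tt$ has critical point $\theta$ below the current value of $\kappa$, and length at most the image of $\theta^+$. So by Lemma \ref{lem:pres}, $\lh_\gamma\leq\kappa$ for all $\gamma<\alpha$.

No core step is taken at $\alpha$. For after one, no extender with critical point ${\geq\kappa}$ could be applied at $\alpha$ without a drop. The next two claims therefore complete the proof.

\begin{clm}
If $\kappa=\zeta$, then a core step is due at $\alpha$ at some stage.
\end{clm}
\begin{proof}
Choose $\beta$ on the main branch of $\Uu$ in the same way as $\alpha$, and let $\N=M^\Uu_\beta$. By Lemma \ref{lem:pres},
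\[\zeta(\N)=\zeta(\Q)=\zeta(\Pp)=\zeta\quad\text{and}\quad t(\N)=t(\Q)=t(\Pp)=t.\]
The steps before $\alpha$ in $\Tt$ and before $\beta$ in $\Uu$ have length ${\leq\zeta}$. The steps at $\alpha$ and $\beta$, if they exist, have length ${>\zeta}$. So at some stage the last nodes are exactly $\alpha$ and $\beta$.

This stage is eligible, since $M_\alpha||\zeta=\Pp||\zeta=\N||\zeta$. As $\zeta$ is a cardinal of $\N$, we have $\N^+=\N$. This model is principal, and $t=t(\N)\notin\N$. So nothing captures $t$.
\end{proof}

\begin{clm}
If $\kappa<\zeta$, then a core step is due at $\alpha$ at some stage.
\end{clm}
\begin{proof}
Let $\R=\R_\alpha$. If $\alpha$ is not last, the next extender on the main branch is total on $M_\alpha$ and has critical point ${\geq\kappa}$. So $\lh_\alpha>\OR(\R)$. In any case, there is a first stage at which $\alpha$ is the last node of $\Tt$, and $\R$ is a proper segment of the last model $\N=M^\Uu_\beta$ of $\Uu$.

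No step of length ${>\OR(\R)}$ has been taken before this stage. Since $\N$ has no cardinals in $(\kappa,\OR(\R)]$, all steps so far have length ${\leq\kappa}$. So the stage is eligible.

If $\R|\zeta$ is passive, then $\N^+=\N$. Any $\N'$ capturing $t$ then satisfies $\N'\ins\R$, which would give $t\in M_\alpha$. So a core step is due.

Suppose instead that $\R=M_\alpha|\zeta$ has an active extender $F$, and let $\theta=\crit(F)<\kappa$. As $i_{\alpha\infty}$ fixes $\theta$, Lemma \ref{lem:pres}(\ref{p4}) shows that $\theta$ is the critical point of the active extender of $\Pp|\zeta(\Pp)=\Q|\zeta(\Q)$. By the same lemma, $\theta\in\rg(i^\Uu_{0\infty})$.

Apply Lemma \ref{lem:target} to $\theta$ and the last node of $\Uu$, obtaining $\gamma$. If $E^\Uu_\beta$ exists, then $\nu(E^\Uu_\beta)\geq\kappa$. So $\gamma\leq\beta$, and $\gamma$ is the node at which $\Uu$ would apply $F$ at the present stage. The model $M^\Uu_\gamma$ is principal. It has the same subsets of $D_{\theta^+}$ as $\Q=\Pp$, and hence as $M_\alpha$. Therefore $\N^+=\Ult_k(M^\Uu_\gamma,F)$, and $\N^+$ is principal.

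Since $\zeta\leq i_F(\theta^+)$, each subset of $D_\zeta$ in $\N^+$ is represented by a function from some $[\theta]^n$ to $\pow(D_{\theta^+})$. This function is in $M_\alpha$, as is $F$. As $\zeta$ is covered in $M_\alpha$, the represented set is in $M_\alpha$ as well. So $t\notin\N^+$, and nothing captures $t$.
\end{proof}

This contradiction proves part \ref{m1}.
\end{proof}

For part \ref{m2} we use the phalanx comparison of \cite{ST} as it stands. It involves just two $\om$-maximal trees on the given mouse: the one against which the phalanx is compared, and the lift of the tree on the phalanx. Stacks are needed there only to find a strategy for these trees with the weak Dodd-Jensen property. So the proof of \cite[Theorem 3.45(2)]{ST} establishes, in particular, the following.

\begin{fact}\label{fact:cond}
Let $\C$ be a countable $\om$-sound $\Fop$-premouse with an $\Fop$-$(\om,\om_1+1)$-strategy $\Sigma$. Suppose that whenever $\Tt$ is a countable tree via $\Sigma$ with last model $\Pp$, and $\pi:\C\to\Q\ins\Pp$ is elementary and above the base, then $\Q=\Pp$, the main branch does not drop, and $\pi=i^\Tt$. Then $\C$ is ${<\om}$-condensing.
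\end{fact}

\begin{proof}[Proof of Theorem \ref{thm:main}, part \ref{m2}]
Being ${<\om}$-condensing is first order. By Fact \ref{fact}\ref{f:cond} and \ref{f:copy}, we may therefore pass first to a countable elementary hull of the given mouse, and then to the hull $\C$ of points definable from elements of its base $A$. Let $\Sigma$ be any $\Fop$-$(\om,\om_1+1)$-strategy for $\C$. We verify the hypothesis of Fact \ref{fact:cond}.

Let $T\sub D_\om$ be the full theory of $\C$ in parameters from $A$. By Tarski's theorem, $T$ is not definable from parameters over $\C$. Let $\Tt$ be via $\Sigma$. Every subset of $D_\om$ in a model of $\Tt$ is in $\C$, so no model of $\Tt$ contains $T$.

We claim that no proper segment of a model of $\Tt$ has theory $T$. Otherwise let $\alpha$ be least such that some $\Q\pins M^\Tt_\alpha$ does. As $T\notin M^\Tt_\alpha$, this model is a successor and $\Q=(M^\Tt_\alpha)^-$. If $\alpha=0$, then $T$ is definable over $\C$, which is false. If $\alpha>0$, there is a branch embedding $\K\to M^\Tt_\alpha$, where $\K\ins M^\Tt_\beta$ and $\beta<\alpha$. It restricts to an elementary map $\K^-\to\Q$, contradicting the minimality of $\alpha$.

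So if $\pi:\C\to\Q\ins\Pp$ is as in Fact \ref{fact:cond}, then $\Q=\Pp$. Then $\Pp$ is $\om$-sound, so the main branch does not drop in model or degree, and $i^\Tt$ is elementary. Every point of $\C$ is definable from elements of $A$, so $\pi=i^\Tt$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{FSIT}
W.~J. Mitchell and J.~R. Steel.
\newblock {\em Fine structure and iteration trees}.
\newblock Lecture Notes in Logic 3, Springer, 1994.

\bibitem{wDJ}
I.~Neeman and J.~R. Steel.
\newblock A weak Dodd-Jensen lemma.
\newblock {\em Journal of Symbolic Logic}, 64(3):1285--1294, 1999.

\bibitem{almostlinear}
R.~Schindler.
\newblock The core model for almost linear iterations.
\newblock arXiv:math/0002089.

\bibitem{decon}
R.~Schindler, J.~R. Steel and M.~Zeman.
\newblock Deconstructing inner model theory.
\newblock {\em Journal of Symbolic Logic}, 67(2):721--736, 2002.

\bibitem{inherit}
F.~Schlutzenberg.
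\newblock A premouse inheriting strong cardinals from $V$.
\newblock {\em Annals of Pure and Applied Logic}, 171(9), 2020. arXiv:1506.04116.

\bibitem{stacks}
F.~Schlutzenberg.
\newblock Iterability for (transfinite) stacks.
\newblock {\em Journal of Mathematical Logic}, 21(2), 2021. arXiv:1811.03880.

\bibitem{extmax}
F.~Schlutzenberg.
\newblock The definability of $\mathbb E$ in self-iterable mice.
\newblock {\em Annals of Pure and Applied Logic}, 174(2), 2023. arXiv:1412.0085.

\bibitem{fsfni}
F.~Schlutzenberg.
\newblock Fine structure from normal iterability.
\newblock arXiv:2011.10037.

\bibitem{ST}
F.~Schlutzenberg and N.~Trang.
\newblock The fine structure of operator mice.
\newblock arXiv:1604.00083, 2016; revised 2026.

\bibitem{Steelbook}
J.~R. Steel.
\newblock {\em A comparison process for mouse pairs}.
\newblock Lecture Notes in Logic 51, Cambridge University Press, 2022.

\bibitem{SteelTrang}
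J.~R. Steel and N.~Trang.
\newblock Condensation for mouse pairs.
\newblock arXiv:2207.03559.

\end{thebibliography}
\end{document}
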